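# Principal bundles on ruled surfaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the maximal rationally connected quotient of the moduli space of stable principal bundles on a ruled surface, for every reductive group and every topological type, provided that the polarization satisfies Walter's inequality. On a rational surface these moduli spaces are unirational. For simple simply connected groups we give an explicit birational model and prove rationality in many cases.

## 1. Introduction

Let $G$ be a connected complex reductive group, and let $M_H(G;\tau)$ be the moduli space of slope $H$-stable principal $G$-bundles of topological type $\tau$ on a smooth projective surface $X$ (see [10]). For $G=GL_r$ and $X$ rational or ruled, its birational geometry has a long history. Rank two was treated by Barth [4], Hoppe and Spindler [12], Brosius [7] and others. In arbitrary rank, Li and Qin [14] proved irreducibility and unirationality on a Hirzebruch surface when $H$ is close to the fiber class $f$. Walter [21] proved irreducibility on every ruled surface under the condition

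$$(K_X+f)\cdot H<0. \tag{1.1}$$

Rationality results are due to Costa and Miró-Roig [8] and Schofield [19], among others.

Much less is known for other groups. Balaji [3] constructed stable bundles with large characteristic classes. On $\mathbf P^2$, Ottaviani [15] and Abuaf and Boralevi [1] studied irreducibility for symplectic and orthogonal bundles by means of monads. Braverman, Finkelberg and Gaitsgory [6] studied bundles framed along a line, for simple simply connected $G$. Over a curve, the moduli spaces for such $G$ are unirational by Kumar, Narasimhan and Ramanathan [13]. To our knowledge, the corresponding problem on rational and ruled surfaces has remained open for general $G$ and $\tau$.

The first part of this paper solves it under the condition (1.1). Let $J$ be the Jacobian of a curve $C$, and let $J_n$ be the image of $\mathrm{Sym}^nC$ in $\mathrm{Pic}^nC$.

**Theorem 1.2.** *Let $X\to C$ be a ruled surface, not necessarily minimal, and let $H$ satisfy (1.1). If $M_H(G;\tau)$ is nonempty, then it is irreducible, and it has a dominant rational map with unirational general fibers onto a product of copies of $J$ and of varieties $J_n$. In particular, it is unirational when $X$ is rational. It is also irreducible and unirational when $X=\mathbf P^2$.*

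No lower bound on the characteristic classes is required. Every ruled surface has polarizations satisfying (1.1). On a Hirzebruch surface, or a ruled del Pezzo surface of degree at least three, all polarizations satisfy it because $-K_X-f$ is effective.

In section 2, we carry over the notion of a prioritary sheaf [11, 21] to principal bundles, and find the restrictions of a generic bundle to the fibers. In section 3, we recover such a bundle from a bundle on $C$, an extension class, and local data at the jumping fibers. For vector bundles, the divisor of jumping fibers is used in this way in [7, 14]. A principal bundle has no direct image on $C$, so we describe the jumps by maps to the affine Grassmannian, as in [2, 6]. The main point is Lemma 3.2: a generic jump is given by a minimal nilpotent element and a point of the fiber. Theorem 1.2 is proved in section 4.

In section 5, the surface is rational and $G$ is simple and simply connected. The type is then a single integer, the charge $n$. Let $\Omega$ be the minimal nonzero nilpotent orbit of $G$. Our second result is the following.

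**Theorem 1.3.** *Let $X$ be $\mathbf P^2$, or a rational ruled surface with $H$ satisfying (1.1). If $M_H(G;n)$ is nonempty, then it is birational to $\mathrm{Sym}^n(\mathbf A^2\times\Omega)/G$. If moreover $n\ge 2\dim G$, then it is rational in each of the following cases:*

(a) *$G=SL_r$ and $n$ is prime to $r$;*

(b) *$G=Sp_{2r}$, $Spin_{2r+1}$ or $G_2$, and $n$ is odd;*

(c) *$G=F_4$ and $n$ is prime to $6$.*

Thus the birational type depends neither on the surface nor on the polarization.

**Notations and conventions**

We work over $\mathbf C$. A *ruled surface* is a smooth projective surface with a morphism $\pi:X\to C$ whose general fiber is $\mathbf P^1$. It is *geometrically ruled* if all fibers are smooth.

$g$ is the genus of $C$, and $F_x=\pi^{-1}(x)$;

$c_0\in C$ is a fixed point with $F_{c_0}$ smooth;

$T$ is a maximal torus of $G$, and $z$ is the dimension of the center of $G$;

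$G^1,\dots,G^s$ are the simple factors of the adjoint group;

$\theta_i$ and $h_i$ are the highest root and the dual Coxeter number of $G^i$;

$\Omega_i$ is the orbit of a root vector for $\theta_i$. It is a $\mathbf G_m$-bundle over a flag variety, hence rational;

$\mathrm{ad}P=\mathcal O^{\oplus z}\oplus\bigoplus_i\mathrm{ad}_iP$ is the adjoint bundle of a $G$-bundle $P$;

$\mathcal L^\lambda$ is the principal bundle induced from a line bundle $\mathcal L$ by a cocharacter $\lambda$.

The *type* $\tau$ of $P$ consists of its degree $d:H_2(X,\mathbf Z)\to\pi_1(G)$ and the integers $c_2(\mathrm{ad}_iP)$. For $G$ simple and simply connected, the *charge* is $n=c_2(\mathrm{ad}P)/2h_1$. A quotient $V/G$ means a variety with function field $\mathbf C(V)^G$.

## 2. Restriction of a principal bundle to the fibers of a ruling

### 2.1. Bundles on the projective line

We recall some standard facts (see [18]). Every $G$-bundle on $\mathbf P^1$ is isomorphic to $E_\lambda=\mathcal O(1)^\lambda$ for a unique dominant cocharacter $\lambda$. Its degree is the class of $\lambda$ in $\pi_1(G)$, and

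$$h^1(\mathrm{ad}E_\lambda)=\sum_{\alpha>0}\max(\langle\alpha,\lambda\rangle-1,\,0). \tag{2.1}$$

The bundles isomorphic to $E_\lambda$ form a smooth locally closed substack of $\mathrm{Bun}_G(\mathbf P^1)$, with normal space $H^1(\mathrm{ad}E_\lambda)$.

Call a cocharacter *minuscule* if its pairings with all roots lie in $\{0,\pm1\}$; central cocharacters are allowed. Each class in $\pi_1(G)$ contains exactly one dominant minuscule $\mu$. The bundle $E_\mu$ is open and dense among the bundles of that degree.

**Lemma 2.2.** *Suppose that $h^1(\mathrm{ad}E_\lambda)=1$. Then $\lambda=\mu+\theta_i^\vee$ for some $i$, where $\mu$ is dominant, minuscule, and orthogonal to all roots of $G^i$.*

*Proof.* By (2.1), one positive root has pairing $2$ with $\lambda$, and all the others have pairing at most $1$. Since $\lambda$ is dominant, the first root is a highest root $\theta=\theta_i$.

Let $\beta\ne\theta$ be a positive root not orthogonal to $\theta$. Then $\langle\beta,\theta^\vee\rangle=1$, and $\theta-\beta$ is a positive root. The pairings of $\beta$ and $\theta-\beta$ with $\lambda$ are at most $1$ and add up to $2$, so $\langle\beta,\lambda\rangle=1$. Hence $\mu=\lambda-\theta^\vee$ is orthogonal to every root which is not orthogonal to $\theta$. These roots span the irreducible root system of $G^i$. On the other factors, $\mu$ agrees with $\lambda$. ∎

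### 2.2. Prioritary bundles

We call a $G$-bundle $P$ on a ruled surface *prioritary* if

$$H^2(X,\mathrm{ad}P(-F_x))=0\quad\text{for all }x\in C.$$

This is an open condition. Let $\mathcal P(X,\tau)$ be the stack of prioritary bundles of type $\tau$.

**Lemma 2.3.** (i) *If $H$ satisfies (1.1), then every $H$-semistable bundle is prioritary.*

(ii) *The stack $\mathcal P(X,\tau)$ is smooth. If $E$ is a smooth fiber or a $(-1)$-curve in a fiber, then restriction $\mathcal P(X,\tau)\to\mathrm{Bun}_G(E)$ is a smooth morphism.*

*Proof.* (i) The self-dual bundle $\mathrm{ad}P$ is semistable of degree zero by [17]. So $\mathrm{ad}P(K_X+F_x)$ has no sections, and Serre duality applies.

(ii) An inclusion of sheaves whose cokernel is supported on a curve induces a surjection on $H^2$. Therefore $H^2(\mathrm{ad}P)=H^2(\mathrm{ad}P(-E))=0$. The first vanishing gives smoothness of the stack. The second makes $H^1(X,\mathrm{ad}P)\to H^1(E,\mathrm{ad}P|_E)$ surjective. ∎

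Now let $X$ be geometrically ruled. Locally on $C$, a bundle $P$ on $X$ is a map from $C$ to $\mathrm{Bun}_G(\mathbf P^1)$. We call $P$ *transversal* if this map is transversal to all the strata. Equivalently, the Kodaira–Spencer map $T_xC\to H^1(F_x,\mathrm{ad}P|_{F_x})$ is surjective for every $x$. The fibers where this $H^1$ is nonzero are the *jumping fibers*.

**Lemma 2.4.** *Let $C^\circ\subset C$ be dense and open. Every nonempty open substack of $\mathcal P(X,\tau)$ contains a transversal bundle whose jumping fibers all lie over $C^\circ$.*

*Proof.* Take a smooth variety $S$ with a smooth morphism to the given substack. Cover $C$ by finitely many open sets $C'$ over which $X$ is a product. By Lemma 2.3 (ii), each map $S\times C'\to\mathrm{Bun}_G(\mathbf P^1)$ is smooth. It meets finitely many strata, and their preimages are smooth. Generic smoothness for the projections of these preimages to $S$ shows that a general point of $S$ gives a transversal bundle. Again by Lemma 2.3 (ii), a general bundle does not jump over the finite set $C\setminus C^\circ$. ∎

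## 3. Generic bundles on a geometrically ruled surface

In this section $X$ is geometrically ruled, and $\sigma$ is a fixed section. We describe all transversal bundles, starting with their behavior near one jumping fiber.

### 3.1. Simple jumps

Let $L$ be a connected reductive group, and let $\theta$ be the highest root of one of its simple factors. Let $\Omega$ be the orbit of the root vector $e_\theta$. Put $R=\mathbf C[[u]]$, and let $\mathrm{Gr}=L(\mathbf C((u)))/L(R)$ be the affine Grassmannian.

Let $W$ be an $L$-bundle on $C$, and let $x\in C$. Choose a local parameter $u$ at $x$, a trivialization of $W$ on the formal disc, and a fiber coordinate $y$ with $\sigma=\{y=\infty\}$. By Beauville–Laszlo gluing [5], a morphism $\gamma:F_x\to\mathrm{Gr}$ is the same as an $L$-bundle $N$ on $X$ with an isomorphism to $\pi^*W$ outside $F_x$. We call $N$ the *modification* of $\pi^*W$ by $\gamma$. Modifications can be made at several fibers at once, and in families.

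We only use *based* maps $\gamma$, which send $\infty$ to the base point of $\mathrm{Gr}$. For these, the given isomorphism extends to $N|_\sigma\cong W$. We say that $N$ has a *simple jump of type $\theta$* at $x$ if $N|_{F_x}\cong E_{\theta^\vee}$ and the Kodaira–Spencer map at $x$ is nonzero.

For $e\in\Omega$ and $b\in\mathbf C$, put

$$\gamma_{e,b}(y)=\exp\Big(\frac{e}{u(y-b)}\Big)\,L(R). \tag{3.1}$$

**Lemma 3.2.** (i) *Formula (3.1) extends to a morphism $\Omega\times\mathbf A^1\times\mathbf P^1\to\mathrm{Gr}$, and $\gamma_{e,b}$ determines $(e,b)$.*

(ii) *The maps $\gamma_{e,b}$ form a single orbit under $L(R)$.*

(iii) *A based map gives a simple jump of type $\theta$ if and only if it is one of the $\gamma_{e,b}$.*

*Proof.* (i) First let $L=SL_2$, with standard basis $v_1,v_2$, and consider $\gamma_{e_\theta,0}$. For $y\neq0$, the corresponding lattice has the basis $w=v_2+v_1/(uy)$, $v_1$. For $y\ne0,\infty$, another basis is

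$$yw=yv_2+v_1/u,\qquad uw-y^{-1}v_1=uv_2. \tag{3.3}$$

These two vectors still span a lattice at $y=0$, so the map extends. In general, use the homomorphism $SL_2\to L$ attached to $\theta$, the identity $\gamma_{\mathrm{Ad}(l)e_\theta,b}(y)=l\,\gamma_{e_\theta,0}(y-b)$, and descent along the smooth surjection $L\to\Omega$.

If $\exp(e/u)$ and $\exp(e'/u)$ define the same point of $\mathrm{Gr}$, then $\exp(-e'/u)\exp(e/u)$ is regular on the whole projective $u$-line. It is therefore equal to $1$, and $e=e'$. Thus $\gamma_{e,b}$ determines the function $e/(y-b)$.

(ii) Any $l\in L(R)$ can be written as

$$l=l_0\cdot\exp(cu\,e_{-\theta})\cdot\exp\eta ,$$

where $l_0\in L$, $c\in\mathbf C$, and $\eta\in u\,\mathrm{Lie}(L)[[u]]$ has its $(-\theta)$-component divisible by $u^2$. The operator $(\mathrm{ad}\,e_\theta)^2$ kills every weight space except that of $-\theta$, and $(\mathrm{ad}\,e_\theta)^3=0$. So for $t\in\mathbf C$ the element

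$$\mathrm{Ad}(\exp(-te_\theta/u))\,\eta=\eta-\frac tu[e_\theta,\eta]+\frac{t^2}{2u^2}[e_\theta,[e_\theta,\eta]]$$

has no pole. Expanding the exponential series in a faithful representation, we see that the corresponding conjugates of $\exp(\pm\eta)$ have no pole either. Hence $\exp\eta$ fixes the point $\exp(te_\theta/u)L(R)$.

Next, in $SL_2$ we have

$$\begin{pmatrix}1&0\\cu&1\end{pmatrix}\begin{pmatrix}1&t/u\\0&1\end{pmatrix}=\begin{pmatrix}1&\frac{t}{u(1+ct)}\\0&1\end{pmatrix}\begin{pmatrix}(1+ct)^{-1}&0\\cu&1+ct\end{pmatrix}.$$

Taking $t=1/y$ gives $l\,\gamma_{e_\theta,0}=\gamma_{\mathrm{Ad}(l_0)e_\theta,\,-c}$ at general $y$, and therefore everywhere.

(iii) By (3.3), the rank two bundle on $\mathbf P^1_R$ defined by $\gamma_{e_\theta,0}$ is an extension of $\mathcal O(1)$ by $\mathcal O(-1)$. Its class is $u$ times a generator of $H^1(\mathcal O(-2))$. This group is all of $H^1(\mathrm{ad}E_{\theta^\vee})$. So the induced $L$-bundle $N_0$ has a simple jump, and it is a miniversal deformation of $E_{\theta^\vee}$. By (ii), every $\gamma_{e,b}$ gives a simple jump.

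Conversely, suppose that $\gamma$ gives a bundle $N$ with a simple jump. By versality and Grothendieck's existence theorem, $N|_{\mathbf P^1_R}$ is the pullback of $N_0$ by a substitution $u\mapsto au$ with $a\in R^\times$. Rescaling $\mathcal O(\pm1)$ by a square root of $a$ and its inverse identifies this pullback with $N_0$.

Over $\mathbf C((u))$ both bundles are trivialized. The isomorphism between them is thus a map from a projective line to $L$, that is, an element $l\in L(\mathbf C((u)))$. Both trivializations extend along $\sigma$, so $l\in L(R)$. Hence $\gamma=l\,\gamma_{e_\theta,0}$, and (ii) applies. ∎

### 3.2. The structure of a transversal bundle

Let $\mu$ be the dominant minuscule cocharacter in the class $d(f)$. Let $I$ be the set of indices $i$ such that $\mu$ is orthogonal to the roots of $G^i$.

Let $Q=U\rtimes L$ be the parabolic subgroup of $G$ on whose Lie algebra $\mu$ has nonnegative weights, with $L$ the centralizer of $\mu$. Since $\mu$ is minuscule, $U$ is abelian, and we identify it with its Lie algebra $\mathfrak u=\bigoplus_{i\notin I}\mathfrak u_i$. For $i\in I$, the Lie algebra of $G^i$ is an ideal of $\mathrm{Lie}(L)$ and acts trivially on $\mathfrak u$.

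For an $L$-bundle $W$ on $C$, put $V_W=\mathfrak u_W\otimes\pi_*\mathcal O_X(\sigma)$. Consider the following data:

(a) an $L$-bundle $W$ on $C$;

(b) disjoint reduced effective divisors $D_i$ on $C$ for $i\in I$, and at each point of $D_i$ a modification $\gamma_{e,b}$ with $e\in\Omega_i$;

(c) a class $\epsilon\in H^1(C,V_W)$.

Let $N$ be the modification of $\pi^*W$ given by (b). Put $P_L=N\otimes\mathcal O_X(\sigma)^\mu$, which makes sense because $\mu$ is central in $L$. The modifications do not affect $\mathfrak u$. So the vector bundle associated with $P_L$ and $\mathfrak u$ is $\pi^*\mathfrak u_W(\sigma)$, and its first cohomology is $H^1(C,V_W)$. Thus $\epsilon$ defines a $Q$-bundle with Levi quotient $P_L$, and every such $Q$-bundle comes from some $\epsilon$. Let $P$ be the induced $G$-bundle.

**Proposition 3.4.** (i) *Every transversal bundle whose fiber degree is the class of $\mu$ arises from data* (a)–(c).

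(ii) *If $P$ arises from such data, then it determines the divisors $D_i$ and the isomorphism class of $W$.*

(iii) *The integers $n_i=\deg D_i$ and the degree $\delta\in\pi_1(L)$ of $W$ depend only on the type of $P$. Moreover, $c_2(\mathrm{ad}_iP)=2h_in_i$ for $i\in I$.*

*Proof.* (i) Let $P$ be transversal. By Lemma 2.2, its restriction to each fiber is $E_\mu$ or $E_{\mu+\theta_i^\vee}$ with $i\in I$. So for $i\notin I$, the splitting type of $\mathrm{ad}_iP$ is constant. By cohomology and base change, the image of $\pi^*\pi_*\mathrm{ad}_iP\to\mathrm{ad}_iP$ is then a subbundle of parabolic subalgebras. These subbundles define a canonical reduction of $P$ to $Q$.

Let $P_L$ be its Levi quotient, and put $N=P_L\otimes\mathcal O_X(-\sigma)^\mu$ and $W=N|_\sigma$. The restriction of $N$ to each fiber is trivial or $E_{\theta_i^\vee}$. For $i\in I$, the bundles $N$ and $P$ induce the same $G^i$-bundle, so all jumps of $N$ are simple. Away from the jumping fibers, $N$ is canonically isomorphic to $\pi^*W$. Now apply Lemma 3.2 (iii).

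(ii) Since $H^1(\mathbf P^1,\mathcal O(1))=0$, the $Q$-bundle built from the data reduces to $L$ on each fiber. It is therefore the canonical reduction found in (i). So $N$, $W$ and the $D_i$ are recovered from $P$.

(iii) Let $i\in I$. By Riemann–Roch, $c_2(\mathrm{ad}_iP)$ is the length of $R^1\pi_*(\mathrm{ad}_iP(-\sigma))$. All simple jumps of type $\theta_i$ are formally isomorphic, so they contribute equally. The rank two bundle (3.3) has length one, and the Dynkin index of the adjoint representation is $2h_i$. Hence each jump contributes $2h_i$.

Let $i\notin I$. Then $\mathrm{ad}_iP$ has a filtration whose quotients are $\pi^*\mathfrak u_{i,W}(\sigma)$, a pullback from $C$, and the dual of the first quotient. Therefore

$$c_2(\mathrm{ad}_iP)=-2\deg\mathfrak u_{i,W}-\sigma^2\dim\mathfrak u_i .$$

So the type determines each $\deg\mathfrak u_{i,W}$. It also determines the image of $\delta$ in $\pi_1(G)$, which is $d(\sigma)-\sigma^2\mu$. The kernel of $\pi_1(L)\to\pi_1(G)$ is freely generated by the simple coroots not belonging to $L$, one for each $i\notin I$. The character $\det\mathfrak u_i$ is nonzero on the $i$-th generator and zero on the others. Thus $\delta$ is determined. ∎

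## 4. The moduli space $M_H(G;\tau)$ on a ruled surface

Assume that $\mathcal P(X,\tau)$ is nonempty. We shall construct a family of bundles with the following properties, first on a geometrically ruled surface and then on its blow-ups.

**Definition 4.1.** A *parametrization* of $\mathcal P(X,\tau)$ over a variety $A$ consists of an irreducible variety $Z$, a morphism $Z\to A$, and a $G$-bundle on $Z\times X$, such that:

(i) $Z$ is birational over $A$ to $A\times\mathbf A^m$ for some $m$;

(ii) every nonempty open substack of $\mathcal P(X,\tau)$ contains a member of the family;

(iii) isomorphic members of the family have the same image in $A$;

(iv) for each $p\in X\setminus F_{c_0}$, the bundle on $Z\times\{p\}$ is trivial over a dense open subset of $Z$.

### 4.1. Geometrically ruled surfaces

We keep the notation of section 3.2. Let $L'$ be the derived group of $L$. The torus $L/L'$ has dimension $\rho=z+s-|I|$. Put

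$$A=J^{\rho}\times\prod_{i\in I}J_{n_i}. \tag{4.2}$$

Let $\mathcal W$ be the stack of $L$-bundles of degree $\delta$ on $C$. It is smooth and irreducible. The next lemma is the uniformization argument of [13], with the determinant allowed to vary.

**Lemma 4.3.** *There are an affine variety $S$, birational to $J^\rho\times\mathbf A^m$ for some $m$, and a family $(W_t)_{t\in S}$ dominating $\mathcal W$, such that $W_t$ determines the image of $t$ in $J^\rho$. The family is trivialized outside $S\times\{c_0\}$ and a relative divisor $(B_t)$. Any given point of $C$ lies outside $B_t$ for general $t$.*

*Proof.* Choose cocharacters $\lambda_1,\dots,\lambda_\rho$ of $T$ lifting a basis of the cocharacters of $L/L'$. For effective divisors $B_1,\dots,B_\rho$ of degree $g$ on $C'=C\setminus\{c_0\}$, let $W_B$ be the $L$-bundle induced by $\bigotimes_a\mathcal O(B_a)^{\lambda_a}$. It is trivialized outside $B=\sum B_a$.

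Let $W\in\mathcal W$ be general. For suitable $B_a$, the bundles $W$ and $W_B$ induce the same $L/L'$-bundle on $C'$. Since $\mathrm{Pic}(C')$ is divisible, this $L/L'$-bundle comes from a bundle $\zeta$ under the connected center of $L$. Then $W\otimes\zeta^{-1}$ and $W_B\otimes\zeta^{-1}$ reduce to $L'$ over $C'$. A bundle under a semisimple group on a smooth affine complex curve is trivial [9]. Hence $W\cong W_B$ over $C'$.

So $W$ is obtained by modifying $W_B$ at $c_0$, using a point in a component of $\mathrm{Gr}$ which is determined by $\delta$. This component is a countable increasing union of Schubert varieties, and these are rational. For a large enough Schubert variety $\Sigma$, the resulting family over $(\mathrm{Sym}^gC')^\rho\times\Sigma$ dominates $\mathcal W$. Let $S$ be a dense affine open subset of this product. The $L/L'$-bundle induced by $W_t$ determines the classes of the $B_a$. ∎

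**Proposition 4.4.** *If $X$ is geometrically ruled, then $\mathcal P(X,\tau)$ has a parametrization over the variety (4.2).*

*Proof.* Shrink $S$ so that $h^1(C,V_{W_t})$ is constant. These cohomology groups then form a vector bundle $\mathbf H\to S$, which carries a universal class because $S$ is affine. Choose a dense open set $C^\circ\subset C\setminus\{c_0\}$ with an étale function $v:C^\circ\to\mathbf A^1$ and a fiber coordinate $y$. At $x\in C^\circ$ we use the local parameter $u=v-v(x)$.

Let $Z$ parametrize a point $(t,\epsilon)\in\mathbf H$ together with, for each $i\in I$, an unordered set of $n_i$ triples

$$(x,e,b)\in(C^\circ\setminus B_t)\times\Omega_i\times\mathbf A^1,$$

all the points $x$ being distinct. Section 3.2 gives a $G$-bundle on $Z\times X$. We check the conditions of Definition 4.1.

The variety $Z$ is birational to $\mathbf H\times\prod_i\mathrm{Sym}^{n_i}(C\times\Omega_i\times\mathbf A^1)$. Each $\Omega_i$ is rational. Moreover, $\mathrm{Sym}^n(C\times\mathbf A^m)$ is generically a vector bundle over $\mathrm{Sym}^nC$, which is birational over $J_n$ to the product of $J_n$ with a projective space. This proves (i). Condition (iii) follows from Proposition 3.4 (ii) and Lemma 4.3.

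For (iv), a general member of the family has $\pi(p)$ outside $B_t$ and outside the $D_i$. So the $Q$-bundle on $Z\times\{p\}$ has generically trivial Levi quotient, and is therefore generically trivial.

It remains to prove (ii). Let $\mathcal U$ be a nonempty open substack. By Lemma 2.4 and Proposition 3.4, it contains a bundle given by data $(W,(x_j,\gamma_j),\epsilon)$ with all $x_j\in C^\circ$.

Choose a smooth morphism $S'\to\mathcal W$ from an affine variety, with $W$ in its image. After an étale base change, we may trivialize this family on the formal neighborhoods of the sections $S'\times\{x_j\}$. We then modify it by the same maps $\gamma_j$. The class $\epsilon$ extends over $S'$, since top cohomology commutes with base change.

This gives a family of $G$-bundles over $S'$, and a nonempty open subset of $S'$ maps to $\mathcal U$. The image of that subset in $\mathcal W$ is open. By Lemma 4.3, it contains some $W_t$ with all $x_j\notin B_t$. By Lemma 3.2 (ii), the modifications still have the form (3.1) in the given trivialization of $W_t$. So the corresponding bundle in $\mathcal U$ occurs in the family over $Z$. ∎

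### 4.2. Blowing up

The reduction to a minimal ruling follows Walter's argument for sheaves [21]. Let $\beta:X\to X'$ be the blow-up of a ruled surface at a point $p$ not lying over $c_0$, with exceptional curve $E$.

Let $\nu$ be a minuscule cocharacter such that $\mathcal O_E(-1)^\nu$ has degree $d(E)$. Let $Q^+$ and $Q^-$ be the parabolic subgroups on whose Lie algebras $\nu$ has nonnegative and nonpositive weights. Let $\mathcal G^\pm$ be the sheaf of maps from $X$ to $G$ which send $E$ into $Q^\pm$.

If $w$ is a local equation of $E$, then conjugation by $\nu(w)$ carries $\mathcal G^+$ onto $\mathcal G^-$. Indeed, in the big cell it is given by

$$\exp(w\xi^-)\cdot l\cdot\exp(\xi^+)\longmapsto\exp(\xi^-)\cdot l\cdot\exp(w\xi^+),$$

where $\xi^\pm$ has weight $\pm1$ and $l$ lies in the common Levi subgroup.

Given a bundle with a $Q^+$-reduction along $E$, replace each local frame $\phi$ adapted to the reduction by $\phi\,\nu(w)^{-1}$. This defines a bundle with a $Q^-$-reduction along $E$. The operation is invertible and works in families. It changes nothing outside $E$, and it twists the Levi bundle on $E$ by $\mathcal O_E(-1)^\nu$.

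For a bundle $P'$ on $X'$ and a point $q\in P'_p/Q^+$, let $P'(q)$ be the result of this operation applied to $\beta^*P'$ with the constant reduction $q$.

**Lemma 4.5.** *A bundle $P$ on $X$ has the form $P'(q)$ if and only if $P|_E\cong\mathcal O_E(-1)^\nu$. In that case $P$ determines $P'$, and the type $\tau$ of $P$ determines the type $\tau'$ of $P'$. If $P$ is prioritary, then so is $P'$.*

*Proof.* The $Q^-$-bundle on $E$ attached to $P'(q)$ has Levi quotient $\mathcal O_E(-1)^\nu$. It is induced from this quotient because $H^1(\mathcal O_E(1))=0$. This proves necessity. It also shows that the $Q^-$-reduction is canonical: its Lie algebra bundle is the part of $\mathrm{ad}P|_E$ generated by global sections. So $P$ determines $P'$.

Conversely, suppose that $P|_E\cong\mathcal O_E(-1)^\nu$, and apply the inverse operation to the canonical $Q^-$-reduction. The resulting $Q^+$-bundle on $E$ has trivial Levi quotient, so it is trivial because $H^1(\mathcal O_E)=0$. A $G$-bundle which is trivial on $E$ descends to $X'$. This is standard for $GL_r$, and the general case follows by embedding $G$ in $GL_r$, since $GL_r/G$ is affine. Hence $P=P'(q)$.

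The bundles $P$ and $\beta^*P'$ agree outside $E$. The classes of $\mathrm{ad}_iP$ and $\beta^*\mathrm{ad}_iP'$ differ by sheaves on $E$ which depend only on $\nu$. So $\tau$ determines $\tau'$.

Finally, $\mathrm{ad}P\subset\beta^*\mathrm{ad}P'(E)$, and $R\beta_*\mathcal O_X(E)=\mathcal O_{X'}$. Hence $H^2(X',\mathrm{ad}P'(-F_x))$ is a quotient of $H^2(X,\mathrm{ad}P(-F_x))$. ∎

**Proposition 4.6.** *If $\mathcal P(X',\tau')$ has a parametrization over $A$, then so does $\mathcal P(X,\tau)$.*

*Proof.* Let $Z'$ be the given parametrization. Let $Z\to Z'$ be the bundle with fibers $P'_p/Q^+$, carrying the family $P'(q)$. By condition (iv) for $Z'$, the variety $Z$ is birational to $Z'\times G/Q^+$. This gives (i). Lemma 4.5 gives (iii).

Condition (iv) is clear outside $E$. At a point of $E$, the bundle on $Z$ is induced from a $Q^-$-bundle with the same Levi quotient as the tautological $Q^+$-bundle. The latter is generically trivial, since $G\to G/Q^+$ is Zariski locally trivial. So (iv) holds there too.

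For (ii), let $\mathcal U\subset\mathcal P(X,\tau)$ be nonempty and open. By Lemma 2.3 (ii) and Lemma 4.5, it contains some $P'(q)$ with $P'$ prioritary. The pairs $(P',q)$ with $P'(q)\in\mathcal U$ thus form a nonempty open substack of a flag bundle over $\mathcal P(X',\tau')$. Its image in $\mathcal P(X',\tau')$ is open, and so contains a member of the family over $Z'$. ∎

### 4.3. Irreducibility and the rationally connected quotient

We can now prove Theorem 1.2 in a more precise form.

**Theorem 4.7.** *Let $X$ be a ruled surface, and assume that $\mathcal P(X,\tau)$ is nonempty.*

(i) *The stack $\mathcal P(X,\tau)$ is smooth and irreducible.*

(ii) *Let $H$ satisfy (1.1), and let $M=M_H(G;\tau)$ be nonempty. Then $M$ is irreducible, and there are dominant rational maps*

$$A\times\mathbf A^m\dashrightarrow M\dashrightarrow A$$

*whose composite is the projection. Here $A$ is the variety (4.2) for the type induced on a geometrically ruled model of $X$. The second map is the maximal rationally connected fibration of $M$, and its general fibers are unirational.*

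(iii) *If $g=0$, then $M$ is unirational. Every nonempty moduli space $M_H(G;\tau)$ on $\mathbf P^2$ is irreducible and unirational.*

*Proof.* (i) Contract $(-1)$-curves in the fibers until the surface is geometrically ruled. By Lemmas 2.3 and 4.5, the stack of prioritary bundles remains nonempty at each step. Propositions 4.4 and 4.6 then give a parametrization $Z\to A$. Any two nonempty open substacks have nonempty preimages in the irreducible variety $Z$, so they meet.

(ii) By Lemma 2.3 (i), the stable bundles form an open substack of $\mathcal P(X,\tau)$. So a dense open subset of $Z$ dominates $M$. The map to $A$ is constant on the fibers of this morphism. Since we are in characteristic zero, it factors through a rational map $M\dashrightarrow A$. A general fiber of this map is dominated by a general fiber of $Z\to A$, which is rational. Finally, $A$ lies in an abelian variety and hence contains no rational curve.

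(iii) If $g=0$, then $A$ is a point. For the plane, let $\beta:X\to\mathbf P^2$ be the blow-up of a point. Pullback identifies the bundles on $\mathbf P^2$ with the open substack of bundles on $X$ which are trivial on the exceptional curve. We have $\mathcal O_X(K_X+f)=\beta^*\mathcal O(-2)$, so the pullback of a stable bundle is prioritary. The argument of (ii) now applies. ∎

*Remark 4.8.* Let $G=GL_r$ with $r\geq2$, and let $X$ be geometrically ruled. Then $A=J\times J$ if $r$ does not divide $c_1\cdot f$. Otherwise $A=J\times J_n$, where $n=c_2-(r-1)c_1^2/2r$. For a simple simply connected group, $A=J_n$ on any ruled surface, where $n$ is the charge.

## 5. The moduli space $M_H(G;n)$ on a rational surface

In this section $G$ is simple and simply connected, and $\Gamma$ is its adjoint group. We take $(X,H)$ as in Theorem 1.3, and assume that $M=M_H(G;n)$ is nonempty. We first compute its function field.

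**Proposition 5.1.** *The space $M$ is birational to $\mathrm{Sym}^n(\mathbf A^2\times\Omega)/\Gamma$, where $\Gamma$ acts trivially on $\mathbf A^2$. Equivalently, it is birational to $(V/\Gamma)\times\mathbf A^n$, where $V=\mathrm{Sym}^n(\mathbf A^1\times\Omega)$.*

*Proof.* The only minuscule cocharacter of $G$ is zero. So the construction of section 4.2 is just pullback, and it suffices to examine the parametrization on a Hirzebruch surface.

There $L=G$ and $\mathfrak u=0$. The trivial bundle is dense in $\mathcal W$, so we may take $S$ to be a point and $C^\circ=\mathbf A^1$. Then $Z$ is the variety of unordered sets of $n$ triples $(x_j,e_j,b_j)$ with distinct $x_j$.

An isomorphism between two members of the family restricts on $\sigma$ to an automorphism of the trivial bundle, that is, to an element $l\in G$. It is given by $l$ outside the jumping fibers, so it carries $\gamma_{e_j,b_j}$ to $\gamma_{\mathrm{Ad}(l)e_j,b_j}$. Conversely, every $l\in G$ gives such an isomorphism. By Lemma 3.2 (i), the fibers of the dominant map from the stable locus of $Z$ to $M$ are exactly the $\Gamma$-orbits. Hence $\mathbf C(M)=\mathbf C(Z)^\Gamma$.

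For the second description, replace the $b_j$ by the polynomial of degree less than $n$ which takes the value $b_j$ at $x_j$. ∎

The same interpolation shows that, over any field, $\mathrm{Sym}^n(\mathbf A^1\times Y)$ is rational whenever $Y$ is rational. In particular, $V$ is rational. We now finish the proof of Theorem 1.3.

**Theorem 5.2.** *Let $n\geq2\dim G$. Then $M$ is rational in the cases* (a), (b) *and* (c) *of Theorem 1.3.*

*Proof.* By Proposition 5.1, it suffices to show that $(V/\Gamma)\times\mathbf A^m$ is rational for some $m\le 2\dim G$.

At a general point of $V$, the $x_j$ are distinct and the $e_j$ span the Lie algebra. So $\Gamma$ acts generically freely on $V$. The generic fiber of $V\dashrightarrow V/\Gamma$ is therefore a $\Gamma$-torsor $\xi$ over $k=\mathbf C(V)^\Gamma$.

Let $Y=\Omega/\mathbf G_m$, a flag variety of $\Gamma$. Choosing one of the $n$ pairs $(x_j,e_j)$ defines an extension $k'/k$ of degree $n$. The chosen $e_j$ gives a $k'$-point of the twisted variety $Y_\xi$.

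Suppose first that $G$ is not $Spin_{2r+1}$ with $r\ge3$. We claim that $\xi$ is trivial.

For $SL_r$, the torsor $\xi$ is a central simple algebra of degree $r$, and $Y$ is the variety of incident points and hyperplanes. So the algebra splits over $k'$. As $n$ is prime to $r$, it is split.

For $Sp_{2r}$, the torsor $\xi$ is an algebra with symplectic involution, and $Y_\xi$ is its Severi–Brauer variety. The algebra has exponent at most two and $n$ is odd, so it is split. All symplectic involutions on a split algebra are isomorphic.

For $G_2$ and $F_4$, the Levi subgroup of a point stabilizer on $Y$ is an extension of $\mathbf G_m$ by $SL_2$ and $Sp_6$ respectively. Its torsors over fields are trivial, so $\xi$ becomes trivial over $k'$. A $G_2$-torsor is trivial if and only if its invariant in $H^3(k,\mathbf Z/2)$ vanishes. An $F_4$-torsor is trivial if and only if its invariants in $H^3(k,\mathbf Z/2)$ and $H^3(k,\mathbf Z/3)$ vanish [20, §§8–9]. By restriction and corestriction these invariants are killed by $n$, so they are zero.

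This proves the claim. Hence $(V/\Gamma)\times\Gamma$ is birational to $V$. Since $\Gamma$ is rational, we may take $m=\dim G$.

Now let $G=Spin_{2r+1}$ with $r\geq3$. Then $\xi$ is a quadratic form, and $Y_\xi$ is its variety of totally isotropic planes. Since $n$ is odd, Springer's theorem shows that $\xi$ contains two orthogonal hyperbolic planes over $k$.

Put $a=2r-3$, and let $\Gamma_0=SO_a$ be the subgroup of $\Gamma$ fixing two orthogonal hyperbolic planes pointwise. The generic fiber of $V/\Gamma_0\dashrightarrow V/\Gamma$ is the variety of two orthogonal hyperbolic pairs in $\xi$. It is rational: the hyperbolic pairs of an isotropic form make up a rational variety, and the complement of the first pair is isotropic by Witt cancellation.

Let $\Gamma_0$ act on $\mathrm{Mat}_a$ by left multiplication, and put $V'=(V\times\mathrm{Mat}_a)/\Gamma_0$. By the no-name lemma [16], $V'$ is birational to $(V/\Gamma_0)\times\mathbf A^{a^2}$. It is therefore birational to $(V/\Gamma)\times\mathbf A^m$, with

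$$m=\dim G+a(a+1)/2\le2\dim G.$$

On the other hand, $V'$ maps to $\mathrm{Mat}_a/\Gamma_0$. This base is the variety of symmetric matrices with a square root of the determinant. It is rational, as one can solve for a diagonal entry. The generic fiber is $\mathrm{Sym}^n(\mathbf A^1\times\Omega_\eta)$ for a $\Gamma_0$-torsor $\eta$. Since $\Gamma_0$ fixes a point of $Y$, the twisted flag variety $Y_\eta$ has a rational point, and so is rational. Hence $\Omega_\eta$, the generic fiber, and $V'$ are rational. ∎

*Remark 5.3.* We do not decide rationality for the remaining groups and charges. Already for $SL_r$ on $\mathbf P^2$, that question is tied to the rationality problem for invariants of matrices under simultaneous conjugation [19]. For a polarization which violates (1.1), our results apply to the open subset of prioritary stable bundles, and we make no assertion about other components.
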